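\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\smallskip\noindent{\sc Remark.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[KTS with maximum subdesigns]{A Short Proof of the Existence of Kirkman Triple Systems with Maximum Subdesigns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dukes and Lamken proved that for every $u\equiv 1\pmod 6$ some Kirkman triple system of order $2u+1$ contains a Steiner triple system of order $u$. We give a short proof of this theorem. Two direct constructions, one from cube roots of unity and one from fourth roots of unity, supply all the ingredients. A single weighting of a group divisible design with block size four then covers every $u\ge 109$. The proof uses no PBD-closure tables and no computer search, and both direct constructions can be checked by hand.
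\end{abstract}

\subjclass[2020]{05B07 (primary); 05B05, 05B10 (secondary)}
\maketitle

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ consists of $v$ points and a collection of triples of points, called \emph{blocks}, that covers each pair of points exactly once. A \emph{parallel class} is a set of blocks partitioning the points. An STS$(v)$ whose blocks are divided into parallel classes is a \emph{Kirkman triple system}, or KTS$(v)$. A set of $u$ points carries a \emph{subdesign} STS$(u)$ if the block through any two of its points lies inside it. The subdesign need not be resolvable.

A proper subdesign satisfies $v\ge 2u+1$. A KTS$(2u+1)$ with a subdesign STS$(u)$ is denoted by MK$(2u+1)$. Its existence requires $u\equiv 1\pmod 6$, because $u$ must be odd and $2u+1$ must be a multiple of three.

The finite field construction of Ray-Chaudhuri and Wilson \cite{RCW} produces these systems when $u$ is a prime power. Mullin and Vanstone \cite{MV} related them to Room squares and showed that the set of their orders $u$ is PBD-closed. Mullin, Stinson and Vanstone \cite{MSV} then obtained all but finitely many orders. Ten were still open in Stinson's survey \cite{Stinson-KTS}, and the problem was finished by Dukes and Lamken.

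\begin{thm}[{\cite[Theorem 1.1]{DL}}]
\label{main}
If $u$ is a positive integer with $u\equiv 1\pmod 6$, then an MK$(2u+1)$ exists.
\end{thm}

The proof in \cite{DL} starts from the tabulated PBD-closure of the prime powers congruent to $1$ modulo $6$, which leaves $22$ values of $u$. To reach these, it introduces Kirkman frames with group divisible subdesigns. The frames are built from two further PBD-closure tables and a collection of starters, most of them found by computer. The order $u=115$ needs a starter of its own.

We keep the frames of \cite{DL} but avoid the closure tables and the list of values they leave. The key observation is that the Ray-Chaudhuri--Wilson construction also works over the ring $\Z_4[\omega]$, where it gives a frame with only four holes. This allows us to give weight $4$ to group divisible designs with block size four, which are plentiful. Filling the resulting holes with one new point gives $u\equiv 1\pmod{12}$, and filling them with seven new points gives $u\equiv 7\pmod{12}$. A second direct construction provides both the design needed for seven new points and the small order $u=55$. This plan of weighting and filling follows the work of Stinson \cite{Stinson-frames} and of Rees and Stinson \cite{RS} on ordinary Kirkman frames and Kirkman subsystems.

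Section~\ref{sec:prelim} recalls frames, starters and two standard recursions. It also states the one result we use without proof, Theorem~\ref{gdd}, which involves neither resolvability nor subdesigns. The direct constructions are in Section~\ref{sec:frames}, and Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{Preliminary results}
\label{sec:prelim}

\subsection{GDDs and frames}

A \emph{group divisible design} with block sizes in $K$, or $K$-GDD, has its points partitioned into \emph{groups}. Two points of different groups lie in exactly one block, and two points of the same group lie in none. The \emph{type} is the list of group sizes, written exponentially. We write $k$-GDD when $K=\{k\}$.

\begin{thm}[\cite{BSH,GR}]
\label{gdd}
There is a $4$-GDD of type $6^n$ for every $n\ge 5$, and a $4$-GDD of type $6^n3^1$ for every $n\ge 4$.
\end{thm}

The first family is due to Brouwer, Schrijver and Hanani \cite{BSH}, and the second is contained in the results of Ge and Rees \cite{GR}. Both are also recorded in \cite[Lemma 3.1]{FR}.

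Let $X$ be a finite set partitioned into \emph{holes} $X_j$, and let $X'=\{x':x\in X\}$ be a disjoint copy of $X$. For $Y\subseteq X$ put $\widehat Y=Y\cup Y'$. An \emph{MK-frame} on $X$ is a family of \emph{classes} $\cR_x$, one for each $x\in X$, consisting of triples from $\widehat X$ and satisfying the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item If $x\in X_j$, then $\cR_x$ is a partition of $\widehat X\setminus\widehat X_j$.
\item Taken together, the classes list the blocks of a $3$-GDD with groups $\widehat X_j$.
\item Every triple has either zero or two primed points.
\end{enumerate}
The \emph{type} of the frame is the list of the sizes $|X_j|$. By (F3), the triples inside $X$ form a sub-GDD. In the notation of \cite{DL}, an MK-frame of type $g^n$ is therefore a Kirkman frame of type $(g;2g)^n$.

\begin{prop}
\label{complete}
An MK-frame of type $1^u$ gives an MK$(2u+1)$.
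\end{prop}

\begin{proof}
Add a point $\infty$, and add the block $\{\infty,x,x'\}$ to each class $\cR_x$. By (F1) and (F2) the result is a KTS$(2u+1)$. By (F3), the set $X$ carries a subdesign.
\end{proof}

The next two propositions are Wilson's weighting construction \cite{Wilson} and the usual filling of holes; compare \cite{Stinson-frames,DL}. To \emph{merge} several frames means to take, for each $x$, the union of their classes labelled $x$. Merging preserves (F3).

\begin{prop}[Weighting]
\label{weight}
Suppose there is a $K$-GDD with group sizes $h_1,\dots,h_t$, and an MK-frame of type $g^k$ for each $k\in K$. Then there is an MK-frame with hole sizes $gh_1,\dots,gh_t$.
\end{prop}

\begin{proof}
Let $I$ be a $g$-set. For each block $B$, place an MK-frame on $B\times I$ with holes $\{y\}\times I$, $y\in B$, and merge all these frames. Take as new holes the sets $Y\times I$, where $Y$ is a group of the GDD. Condition (F2) holds because two points of different groups lie in a unique block. Condition (F1) holds because the sets $B\setminus\{y\}$ with $y\in B$ partition the points outside the group of $y$.
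\end{proof}

\begin{prop}[Filling]
\label{fill}
Suppose there is an MK-frame with hole sizes $h_0,h_1,\dots,h_t$, where $h_0=0$ is allowed. Suppose also that there is an MK-frame of type $1^{h_j}w^1$ for each $j\ge 1$. Put $h=h_1+\dots+h_t$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is an MK-frame of type $1^h(h_0+w)^1$.
\item If there is also an MK-frame of type $1^{h_0+w}$, then there is one of type $1^{h+h_0+w}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let the holes be $X_0,\dots,X_t$, and let $W$ be a set of $w$ new points. For each $j\ge1$, place a frame of type $1^{h_j}w^1$ on $X_j\cup W$ with $W$ as a hole. Merge these with the given frame. No pair is covered twice, and the uncovered pairs are those of the form $\{x,x'\}$ and those inside $\widehat X_0\cup\widehat W$.

If $x\in X_j$ with $j\ge1$, then the two classes labelled $x$ together partition all points other than $x$ and $x'$. If $x\in X_0$, then the only class labelled $x$ partitions $\widehat X_1\cup\dots\cup\widehat X_t$. If $x\in W$, then the $t$ classes labelled $x$ together partition this same set. This proves (a). For (b), merge in a frame of type $1^{h_0+w}$ on $X_0\cup W$ as well.
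\end{proof}

\subsection{Starters}

We use the starter method of \cite{MV,DL} in the following form. Let $H$ be a subgroup of a finite abelian group $G$, and put $D=G\setminus H$. Let $\cS$ be a set of triples from $\widehat G$, each with zero or two primed points. An ordered pair of distinct points in a triple of $\cS$ contributes the difference $y-x$, which we call \emph{unprimed}, \emph{primed} or \emph{mixed} according as the pair has the form $(x,y)$, $(x',y')$ or $(x,y')$. We call $\cS$ a \emph{starter} if
\begin{enumerate}[label=(S\arabic*)]
\item $\cS$ is a partition of $\widehat D$, and
\item each of the three lists of differences consists of the elements of $D$, once each.
\end{enumerate}

\begin{prop}
\label{starter}
A starter gives an MK-frame on $G$ whose holes are the cosets of $H$.
\end{prop}

\begin{proof}
Let $\cR_x$ be the translate of $\cS$ by $x$. Then (S1) gives (F1), and (F3) is clear. By (S2), a pair of points with difference in $D$ is a translate of exactly one pair occurring in $\cS$, in exactly one way. A pair with difference in $H$ is never covered. This is (F2).
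\end{proof}

\section{Two direct constructions of frames}
\label{sec:frames}

For fields, the first construction is a version of \cite[Theorem 6]{RCW}. We run it over a ring of order $16$ at the same time.

\begin{lemma}
\label{cube}
There is an MK-frame of type $1^q$ for every prime power $q\equiv1\pmod 6$. There is also an MK-frame of type $4^4$.
\end{lemma}

\begin{proof}
For the first claim, let $A=\F_q$ and $H=\{0\}$, and let $\omega$ be a primitive cube root of unity. For the second, let $A=\Z_4[\omega]=\Z_4[z]/(z^2+z+1)$ and $H=2A$. Here $|H|=4$, $A/H\cong\F_4$ and $H^2=0$.

In both cases $D=A\setminus H$ is the group of units of $A$. Moreover $1+\omega+\omega^2=0$, and $\{\pm1,\pm\omega,\pm\omega^2\}$ is a subgroup of $D$ of order six. The element $\theta=1-\omega$ is a unit, since $(1-\omega)(1-\omega^2)=3$.

Choose coset representatives $S$ for this subgroup, and put $P=S\cup\omega S\cup\omega^2S$. Then $\omega P=P$, and $D$ is the disjoint union of $P$ and $-P$. Take the triples
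\[
\{-\theta s,\,-\theta\omega s,\,-\theta\omega^2s\}\quad(s\in S),
\qquad\qquad
\{\theta x,\;x',\;(-\omega x)'\}\quad(x\in P).
\]
Their unprimed points run through $-\theta P$ and $\theta P$, and their primed points run through $P$ and $-P$. This is (S1). With $s\in S$ and $x\in P$, the differences are
\[
\begin{array}{ll}
\text{unprimed:} & \pm\theta^2s,\ \pm\theta^2\omega s,\ \pm\theta^2\omega^2s;\\[2pt]
\text{primed:} & \pm(x+\omega x)=\mp\,\omega^2x;\\[2pt]
\text{mixed:} & x-\theta x=\omega x\quad\text{and}\quad-\omega x-\theta x=-x.
\end{array}
\]
Each list runs once through $D$, which is (S2). Now apply Proposition~\ref{starter}.
\end{proof}

The second construction lifts one small table to every field containing a square root of $-1$. We need it only for $q=5$ and $q=9$, but the general case is no harder.

\begin{lemma}
\label{fourth}
There is an MK-frame of type $6^q$ for every prime power $q\equiv1\pmod 4$.
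\end{lemma}

\begin{proof}
Let $G=\F_q\times\Z_6$ and $H=\{0\}\times\Z_6$. Choose $i\in\F_q$ with $i^2=-1$, and coset representatives $S$ for $\{\pm1,\pm i\}$ in $\F_q^*$. Since $q$ is odd, $1+i$ and $i-1$ are nonzero. Consider the following table, whose rows are indexed by $k\in\Z_4$.
\[
\begin{array}{c|cccc}
k & \mathrm{I} & \mathrm{II} & \mathrm{III} & \mathrm{IV}\\ \hline
0 & (4,4,0) & (2',2',3) & (1,4',3') & (5,5',0')\\
1 & (5,5,0) & (1',1',3) & (2,2',0') & (1,4',3')\\
2 & (1,4,3) & (5',2',0) & (4,4',0') & (2,5',3')\\
3 & (5,2,3) & (1',4',0) & (2,5',3') & (1,1',0')
\end{array}
\]
For each $s\in S$, each $k$, and each entry $(a,b,c)$ of row $k$, put $x=i^ks$ and take the triple
\[
\{(x,a),\ (ix,b),\ ((1+i)x,c)\},
\]
priming a point when its table entry is primed. The differences within this triple are
\[
\pm((i-1)x,\,b-a),\qquad\pm(x,\,c-b),\qquad\pm(ix,\,c-a).
\]
Call the second coordinate of an element of $G$ its \emph{level}. Throughout the table, $c$ and $b-a$ lie in $\{0,3\}$, while $a$, $b$, $c-a$ and $c-b$ lie in $\{1,2,4,5\}$. We check (S1) and (S2) for these two sets of levels in turn.

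\smallskip
\emph{Levels $0$ and $3$.}
The values of $c$ in each row are $0,3,0',3'$. Hence every point of $\widehat D$ at these levels occurs once. In each of columns I and II, the values of $b-a$ in rows $k$ and $k+2$ are $0$ and $3$ in some order. Since $i^{k+2}=-i^k$, these columns give each unprimed and each primed difference at these levels once. In every row, the values of $b-a$ in columns III and IV are also $0$ and $3$. These give each mixed difference at these levels once.

\smallskip
\emph{Levels $1,2,4,5$.}
Fix a first coordinate $i^ks$. The points with this coordinate have levels $a$ from row $k$ and $b$ from row $k-1$. The differences with this coordinate have levels
\[
\begin{array}{ll}
c-b\ \text{ from row }k, & a-c\ \text{ from row }k+1,\\
b-c\ \text{ from row }k+2,\qquad & c-a\ \text{ from row }k+3.
\end{array}
\]
In column I all four are unprimed differences. In columns III and IV, $c-b$ and $b-c$ are primed differences. The mixed differences are $a-c$ and $b-c$ in column II, and $c-a$ in columns III and IV. Reading off the levels in this order gives
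\[
\begin{array}{c|c|ccc}
k & \text{points} & \text{unprimed} & \text{primed} & \text{mixed}\\ \hline
0 & 4,2',1,5;\ \ 2,4',5',1' & 2,5,1,4 & 5,1,4,2 & 4,2,1,5\\
1 & 5,1',2,1;\ \ 4,2',4',5' & 1,4,5,2 & 4,5,2,1 & 5,4,2,1\\
2 & 1,5',4,2;\ \ 5,1',2',4' & 5,2,4,1 & 2,4,1,5 & 1,5,4,2\\
3 & 5,1',2,1;\ \ 4,2',4',5' & 1,4,5,2 & 4,5,2,1 & 5,4,2,1
\end{array}
\]
Every required point and difference appears exactly once. So the triples form a starter, and Proposition~\ref{starter} applies.
\end{proof}

\rk
Related starters are known for Room frames, over $\Z_4\times\Z_4$ and over $\F_q\times\Z_2$ with $q\equiv1\pmod4$; see Dinitz and Stinson \cite{DS} and the survey \cite{Stinson-survey}. Lifting a short list of base blocks by field multipliers is also a standard technique, applied to other Kirkman triple systems in \cite{BBGRT}. The cases $q=5$ and $q=9$ of Lemma~\ref{fourth} are obtained in \cite{DL} from two separate cyclic starters.

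\begin{cor}
\label{small}
There are MK-frames of types $1^{24}7^1$ and $1^{55}$.
\end{cor}

\begin{proof}
Use Proposition~\ref{fill} with $w=1$ and the frame of type $1^7$ from Lemma~\ref{cube}. Apply part (a) to a frame of type $6^5$, and part (b) to a frame of type $6^9$.
\end{proof}

\section{Maximum subdesigns}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{complete}, it is enough to construct an MK-frame of type $1^u$. For $u=1$, take a single empty class.

Suppose that $u\ge109$. Write
\[
u=24n+4m+w,\qquad m\in\{0,3\},\quad w\in\{1,7\}.
\]
Either $n\ge5$, or $n=4$ and $m=3$. So Theorem~\ref{gdd} gives a $4$-GDD of type $6^nm^1$, where the last group is empty if $m=0$. Give it weight $4$, using the frame of type $4^4$, to obtain an MK-frame of type $24^n(4m)^1$.

There is a frame of type $1^{24}w^1$, by Lemma~\ref{cube} with $q=25$ if $w=1$, and by Corollary~\ref{small} if $w=7$. There is also a frame of type $1^{4m+w}$, since $4m+w\in\{1,7,13,19\}$. Proposition~\ref{fill}(b) with $h_0=4m$ now gives a frame of type $1^u$.

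If $1<u<109$, then $u$ is a prime power or $u\in\{55,85,91\}$. Lemma~\ref{cube} covers the prime powers, and Corollary~\ref{small} covers $u=55$.

For $u=85$, take the KTS$(15)$ given by the case $u=7$. Use one parallel class as groups, and extend the blocks of each other class by a new point belonging to that class. With the six new points as a further group, this is a $4$-GDD of type $3^56^1$. Weight $4$ gives an MK-frame of type $12^524^1$. Fill it with $w=1$, using frames of types $1^{13}$ and $1^{25}$.

For $u=91$, take the point set $\{0,\dots,6\}\times\Z_{13}$. The sets $\{j\}\times\Z_{13}$ and the lines $\{(j,a+jb):0\le j\le6\}$, for $a,b\in\Z_{13}$, are the blocks of a $\{7,13\}$-GDD of type $1^{91}$. Give it weight $1$, using frames of types $1^7$ and $1^{13}$.
\end{proof}

\section{Conclusion}

Every order $u\ge109$ comes from the same construction, and its ingredients are just six frames, of types $4^4$, $1^{24}7^1$, $1^7$, $1^{13}$, $1^{19}$ and $1^{25}$. Lemma~\ref{fourth} also supplies Kirkman frames of type $(6;12)^n$ for $n=13,17,29$, which are among the possible exceptions in \cite[Theorem 3.9]{DL}.

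Dukes and Lamken treat further parameters as well, notably Kirkman triple systems of order $2u+3$ containing an STS$(u)$. We have not considered those here. It would be interesting to know whether the frame of type $4^4$ shortens their treatment too.

\end{document}
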